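# Concordance of surfaces in 4-manifolds with arbitrary fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sunukjian proved that homologous oriented surfaces of equal genus in a simply connected 4-manifold are concordant. We give necessary and sufficient conditions for concordance with no restriction on the fundamental group. They apply to all $\pi_1$-surjective surfaces and all surfaces with an algebraic dual sphere. For finite fundamental groups, Sunukjian's statement holds unchanged for $\pi_1$-surjective surfaces of large genus. By contrast, the homotopy class of $\Sigma_g\times0$ in $\Sigma_g\times D^2$ contains exactly $2^{2g}$ concordance classes.

## 1. Introduction

Let $X$ be a compact, connected, oriented, smooth 4-manifold, possibly with boundary. Put $\pi=\pi_1X$ and $W=X\times I$. Let $\Sigma$ be a closed connected surface. Embeddings $f_0,f_1:\Sigma\to\operatorname{int}X$ are *concordant* if they are the two ends of a proper embedding $\Sigma\times I\to W$. Submanifolds are concordant if they have concordant parametrizations. An embedding $f$ is *s-characteristic* if $S\cdot f\equiv w_2(S)\pmod 2$ for all $S\in\pi_2X$.

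### Known results

- For $\pi=1$, Sunukjian [Su, Theorem 6.1], extending Kervaire [Ke], proved that oriented surfaces are concordant exactly when they have the same genus and homology class. Hellsten [He], extending Blanlœil–Saeki [BS], completed the simply connected case, allowing non-orientable surfaces and boundary.
- For $\pi\ne1$, homotopic spheres, one of which has an immersed dual sphere, are governed by the invariants of Freedman–Quinn [FQ] and Stong [St]; see Klug–Miller [KM2]. Klug–Miller [KM1] also treat orientable surfaces of positive genus that are $\pi_1$-trivial and have a framed dual. This corrects [Su, Theorem 6.2].
- For $\pi_1$-injective surfaces, Niu [Ni] found mod 2 obstructions indexed by self-dual double cosets, and used them to distinguish homotopic surfaces with a common dual.

To my knowledge, the previous general theorems producing concordances for $\pi\neq1$ all require both a dual sphere and $\pi_1$-triviality.

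### New results

Let $H=f_{0*}\pi_1\Sigma$. The *lifts* of $f_0$ are the components $\Sigma_a$, $a\in\pi/H$, of its preimage in the universal cover $\widetilde X$. Write $*$ for the coset $H$. Intersection numbers with lifts lie in $R$, where $R=\mathbb Z$ if the lifts are orientable and $R=\mathbb Z/2$ otherwise.

**Definition.** The embedding $f_0$ is *cyclic* if
$$H_1\Big(\widetilde X\smallsetminus\bigcup_a\Sigma_a\Big)=\operatorname{coker}\Big(\pi_2X\to\bigoplus_aR,\quad S\mapsto(S\cdot\Sigma_a)_a\Big)$$
is a cyclic group, possibly trivial. It is *ordinary* if some $S\in\pi_2X$ has $S\cdot\Sigma_a=0$ for all $a\ne*$ and $S\cdot\Sigma_*\not\equiv w_2(S)\pmod 2$.

There are two main classes of cyclic embeddings:

1. All $\pi_1$-surjective embeddings. This includes every embedding when $\pi=1$.
2. All embeddings with an *algebraic dual*, meaning a class $G\in\pi_2X$ with $G\cdot\Sigma_*=1$ and $G\cdot\Sigma_a=0$ for $a\neq *$.

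In both classes, "ordinary" is equivalent to "not s-characteristic". For the second class, take $S=G$ if $w_2(G)=0$. Otherwise, subtract translates of $G$ from a sphere violating the s-characteristic condition until all its intersection numbers vanish.

For an unordered pair $P$ of distinct cosets, let $\pi_P\le\pi$ be its setwise stabilizer. When $\Sigma$ is oriented, the double curves of a homotopy $F$ from $f_0$ to $f_1$ define a class
$$\Psi(F)\in\bigoplus_{\pi\text{-orbits of pairs }P}H_1(\pi_P;\mathbb Z).$$
It is constructed in §5 and depends only on the relative homology class of the lift of $F$ to $\widetilde X/H$.

**Theorem 1.** *Let $f_0$ be cyclic and ordinary.*

*(a) Suppose $f_0$ is $\pi_1$-surjective, with $\Sigma$ orientable or not. Then $f_1$ is concordant to $f_0$ if and only if they are homotopic and have the same normal Euler number.*

*(b) Suppose $\Sigma$ is oriented, with $H$ arbitrary. Then $f_1$ is concordant to $f_0$ if and only if some homotopy $F$ between them has $\Psi(F)=0$.*

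For $H=1$, $\Psi$ is the Freedman–Quinn count, so (b) contains the non-s-characteristic theorems of [KM1, KM2]. Niu's counts are the images of $\Psi$ under the maps $\pi_P\to\mathbb Z/2$ given by the action on $P$. Example 1 in §7 shows that $\Psi$ is strictly stronger.

The next theorem also covers embeddings that are not ordinary. Let $Y\subset W$ be a connected embedded cobordism from $f_0$ to $f_1$. Call it *admissible* if $\pi_1Y$ has image $H$, and if its lifts $Y_a$ are orientable whenever the $\Sigma_a$ are. Two admissible cobordisms are *equivalent* if they cobound, rel boundary, a connected 4-manifold in $W\times I$ with the same two properties.

In §§2–3 we construct a central extension $E$ of $H$ by a group of order at most two. Every admissible cobordism carries a twisted spin or pin structure, called an *$E$-structure*. The corresponding bordism groups are written $\Omega^E_k$.

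**Theorem 2.** *Let $f_0$ be cyclic. An admissible cobordism is equivalent to a concordance if and only if it is $E$-bordant, rel boundary, to $\Sigma\times I$ with some $E$-structure. Hence $f_0$ and $f_1$ are concordant if and only if some admissible cobordism has this property.*

The condition says that the two ends can be glued, by an isomorphism covering $\mathrm{id}_\Sigma$, to give zero in $\Omega_3^E$. For $\pi=1$ this group vanishes, and bordant structures on $\Sigma$ differ by a diffeomorphism. This gives back the closed case of [Su, He].

**Theorem 3.**

*(a) If $f_0$ is $\pi_1$-surjective, the embeddings homotopic to $f_0$ with the same normal Euler number form finitely many concordance classes. For $\Sigma$ orientable of genus $g$ there are at most $2^{2g+\beta_1+\beta_2}$, where $\beta_i=\dim H_i(\pi;\mathbb F_2)$.*

*(b) For every finite group $\pi$ there is a number $g(\pi)$ with the following property. In every $X$ with fundamental group $\pi$, two oriented $\pi_1$-surjective surfaces of the same genus $g\ge g(\pi)$ are concordant if and only if they are homologous.*

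*(c) For $\Sigma$ orientable of genus $g\geq1$, the embeddings homotopic to $\Sigma\times0\subset\Sigma\times D^2$ are classified up to concordance by an invariant $\kappa\in H_1(\Sigma;\mathbb Z/2)$. Rim surgery along a curve $\gamma$ with a knot $K$ has $\kappa=\operatorname{Arf}(K)[\gamma]$. Thus there are exactly $2^{2g}$ classes.*

The cyclic hypothesis cannot be dropped from Theorem 1 (Example 2). We do not classify non-cyclic surfaces, a problem related to the open question of whether all 2-links are slice [KM2, MS].

The ambient surgery strategy comes from [Ke, Su], and the use of pin structures from [BS, He]. The structure in §3 is an equivariant form of the one on characteristic submanifolds [FK, KT]. The class $\Psi$ is a double point invariant in the style of [HQ].

## 2. $E$-structures

Let $E$ be a group with a central element $z$ such that $z^2=1$ and $E/\langle z\rangle=H$. We allow $z=1$. If the lifts $\Sigma_a$ are orientable, then $w_1(\Sigma)$ factors through a character $w:H\to\{\pm1\}$.

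Embed $O(k)$ in $SO(k+2)$ by $B\mapsto\operatorname{diag}(1,\det B,B)$. Its preimage in $\operatorname{Spin}(k+2)$ is $\operatorname{Pin}^-(k)$. If the lifts are non-orientable, put
$$\mathcal G(k)=(\operatorname{Pin}^-(k)\times E)/\langle(-1,z)\rangle .$$
If they are orientable, let $\mathcal G(k)$ be the subgroup of this group on which $\det=w$.

An *$E$-structure* on a $k$-manifold $M$ is a tangential $\mathcal G(k)$-structure. Explicitly, it consists of:

- a principal $E$-covering $Q$ of the orthonormal frame bundle, with a lift of the $O(k)$-action to a $\operatorname{Pin}^-(k)$-action that commutes with $E$ and in which $-1$ acts as $z$;
- if the lifts are orientable, an orientation of the $H$-cover $Q/\operatorname{Pin}^-(k)\to M$ on which $H$ acts by $w$.

When $z=1$, the first item is just an $H$-cover of $M$.

These are stable tangential structures, so cobordisms can be glued and reversed. Modulo bordism rel boundary, cobordisms between $E$-surfaces form a groupoid. Its nonempty morphism sets are $\Omega_3^E$-torsors.

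A framed knot in a 3-dimensional $E$-manifold gives a loop of frames $(t,e_1,e_2)$, with $t$ the tangent vector. This loop has a *holonomy* in $E$, defined up to conjugacy. One twist of the framing multiplies the holonomy by $z$. After stabilization, the loop differs by one full rotation from a frame extending over the 2-handle. Therefore **the structure extends over the trace of the surgery exactly when the holonomy is $z$.**

**Lemma 1.** *Let $Y,Y'$ be compact connected 3-dimensional $E$-manifolds with common boundary $\Sigma\times\{0,1\}$, whose $H$-cover on $\Sigma\times0$ is the one given by $f_0$. If they are $E$-bordant rel boundary, then $Y'$ is obtained from $Y$ by surgery on a framed link whose components have holonomy $z$.*

*Proof.* Take a connected bordism and a handle decomposition without 0- or 4-handles. Let $Z_1$ be the union of $Y\times I$ and the 1-handles, and let $Y_1$ be its upper boundary.

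Choose disjoint circles in $Y_1$, one for each 1-handle, running once over that handle and over no other. By adding loops from $\Sigma\times0$, make them trivial in $H$ and orientation preserving. If the lifts are orientable, the second condition follows from the first. If not, both can be achieved because $\pi_1\Sigma\to H\times\{\pm1\}$ is onto.

Frame these circles to have holonomy $z$, and let $T$ be the trace of the surgery. The handles cancel, so $Z_1\cup T\cong Y\times I$. Thus $T$ is an $E$-bordism from $Y_1$ to $Y$ with only 2-handles. Replace $Z_1$ by the reverse of $T$.

Treat the 3-handles in the same way from the other end. The resulting bordism has only 2-handles, and their attaching link is the one required. ∎

## 3. The structure on an admissible cobordism

From now until §7, $f_0$ is cyclic.

We also use *admissible immersions*. These are proper generic immersions $\varphi:Y\to W$ satisfying the conditions for an admissible cobordism other than injectivity. Their singularities are disjoint circles of transverse double points.

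Let $(V,M)$ be one of the following: $(X,f_0\Sigma)$; $W$ with an admissible immersion; or $W\times I$ with an equivalence. Let $\widetilde U\subset\widetilde V$ be the complement of the lifts $M_a$. Write $\operatorname{Fr}$ for the oriented frame bundle, and put
$$A=H_1(\operatorname{Fr}\widetilde U).$$
Let $z\in A$ be the class of the nontrivial loop in a fibre. Let $c_a$ be a meridian of $M_a$, with a frame that extends over the meridian disc. Put $m_a=c_a+z$. This is the meridian whose frame rotates with it.

**Lemma 2.** *In all three cases,*
$$A=\Big(\bigoplus_aR\,c_a\oplus(\mathbb Z/2)\,z\Big)\Big/\Big\{\sum_a(S\cdot\Sigma_a)c_a+w_2(S)z\;:\;S\in\pi_2X\Big\}.$$
*The group $A/\langle m_*\rangle$ is generated by $z$, and it vanishes exactly when $f_0$ is ordinary.*

*Proof.* The space $\widetilde V$ is simply connected, and each $M_a$ remains connected when the double curves are removed. So $z$ and the $c_a$ generate $A$. If $M_a$ is non-orientable, then $c_a=-c_a$.

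Let $S$ be a closed oriented surface mapped to $\widetilde V$ transversely to the lifts. Frame $T\widetilde V$ over the complement of a small disc in $S$. Deleting discs around the intersection points gives the relation $\sum(S\cdot M_a)c_a+w_2(S)z=0$. Conversely, any relation is represented by a surface in $\operatorname{Fr}\widetilde U$, and capping off its projection gives such an $S$. Since $H_2\widetilde V=\pi_2X$ and $S\cdot M_a=S\cdot\Sigma_a$, the presentation follows.

The group $A/\langle z\rangle=H_1\widetilde U$ is cyclic, so $\pi$ preserves each of its subgroups. Since $\pi$ permutes the meridians transitively up to sign, any one meridian generates. Thus $z$ generates $A/\langle m_*\rangle$.

Finally, $z\in\langle m_*\rangle$ exactly when $nc_*+(n+1)z=0$ for some $n$. By the presentation, this is the definition of ordinary. ∎

Let $N$ be the kernel of $\pi_1\operatorname{Fr}\widetilde U\to A/\langle m_*\rangle$. The group $H$ preserves $\langle m_*\rangle$, so $N$ is normal in $\pi_1\operatorname{Fr}(\widetilde U/H)$. Define
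$$E=\pi_1\operatorname{Fr}(\widetilde U/H)\,/\,N .$$
This is a central extension of $H$ by $\langle z\rangle$, with $z=1$ exactly when $f_0$ is ordinary. By Lemma 2 and the five lemma, the inclusion of $X$ identifies the groups $E$ for all the pairs $(V,M)$.

Now let $M$ be embedded, of dimension $k$, and view it as $M_*/H\subset\widetilde V/H$. Given a frame $e$ of $TM$ and a unit normal $u$, there is a unique normal $u'$ making $(u,u',e)$ a positive orthonormal frame. Push this frame a short distance in the direction $u$. This defines an $O(k)$-equivariant map
$$(e,u)\longmapsto j(e,u)\in\operatorname{Fr}(\widetilde U/H).$$

Pull back the $E$-covering of $\operatorname{Fr}(\widetilde U/H)$ by $j$. As $u$ goes once around its circle, $j(e,u)$ traces $\pm m_*$, which is trivial in $E$. So the covering descends to the frame bundle of $M$.

The $SO(k+2)$-action on $\operatorname{Fr}(\widetilde U/H)$ lifts to a $\operatorname{Spin}(k+2)$-action on the covering, with $-1$ acting as $z$. Its restriction supplies the $\operatorname{Pin}^-(k)$-action. If the lifts are orientable, extend a fixed orientation of $\Sigma_*$ over $M_*$.

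This defines the $E$-structure on $M$, compatibly with passing to boundaries. In particular, **equivalent admissible cobordisms are $E$-bordant rel boundary.**

## 4. Ambient surgery and the proof of Theorem 2

**Lemma 3.** *By attaching finitely many tubes to an admissible immersion, one can make $\pi_1\widetilde U$ cyclic. The tubes are orientable and follow loops that are null-homotopic in $W$. They preserve admissibility, the double curves and, for an embedding, the equivalence class.*

*Proof.* Let $\Gamma=\pi_1(W\smallsetminus\varphi Y)$ and $K=\pi_1\widetilde U$, and let $\mu\in K$ be a meridian. The group $\Gamma$ is finitely generated. The quotient $\Gamma/[K,K]$ is an extension of $\pi$ by a cyclic group, so it is finitely presented. Hence $[K,K]$ is the normal closure in $\Gamma$ of a finite set.

The $\Gamma$-conjugates of $\mu$ generate $K$, so the commutators $[\mu,k]$, $k\in K$, normally generate $[K,K]$. Finitely many of them, say $[\mu,k_i]$, therefore suffice.

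Represent the $k_i$ by disjoint arcs with interiors in the complement and endpoints in a small ball of $Y$ next to $\mu$. Attach tubes $I\times S^2$ along these arcs, compatibly with an orientation of the ball. By van Kampen's theorem, as in [Su, §4], each tube adds exactly the relation $\mu=k_i\mu k_i^{-1}$. So $K$ is replaced by the cyclic group $K/[K,K]$.

Each tube joins a lift to itself, respecting its orientation if it has one. This preserves admissibility. For an embedding, the trace in $W\times I$ is an equivalence. ∎

**Lemma 4.** *Let $\varphi$ be an admissible immersion with $\pi_1\widetilde U$ cyclic. Let $L\subset\operatorname{int}Y$ be a framed link that misses the double points and whose components are null-homotopic in $W$. Assume one of the following:*

- *$f_0$ is ordinary;*
- *$\varphi$ is an embedding and every component of $L$ has holonomy $z$.*

*Then surgery on $L$ can be performed ambiently, creating no double points.*

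*Proof.* The group $\pi_1\operatorname{Fr}\widetilde U$ is a central extension of a cyclic group. It is therefore abelian and equals $A$.

Lift a component $\gamma$ to $Y_*$, with frame $e=(t,e_1,e_2)$. Since $W$ is oriented, the normal bundle of $Y$ is trivial over $\gamma$. Choose a unit normal field $u$. Under either hypothesis, the loop $j(e,u)$ equals $z$ modulo $m_*$. Twisting $u$ changes this loop by $\pm m_*$, so we may arrange that it equals $z$.

The push-off of $\gamma$ along $u$ now bounds a singular disc in the complement. Over this disc, $TW$ has a frame that differs on the boundary from $(u,u',t,e_1,e_2)$ by one full rotation. Project to $W$ and add the annulus between $\gamma$ and its push-off. General position in dimension five gives an embedded disc $\Delta$ with $\Delta\cap\varphi Y=\gamma$. It also makes the discs for different components disjoint.

The pair $(u,t)$ differs by one full rotation from a frame of $T\Delta$. The map $\pi_1SO(3)\to\pi_1SO(5)$ is an isomorphism, so $(u',e_1,e_2)$ extends to a normal frame of $\Delta$. The extensions of $e_1,e_2$ span a 2-handle $\Delta\times D^2$ attached along $\gamma$ with the given framing. Replace $\gamma\times D^2$ by $\Delta\times S^1$. ∎

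The trace of this surgery maps to $W$, and its fundamental group is a quotient of $\pi_1Y$. So the result is admissible, and it is equivalent to $Y$ if $Y$ is embedded.

*Proof of Theorem 2.* Necessity was shown in §3. For sufficiency, first apply Lemma 3, which preserves the $E$-bordism class. By Lemma 1, surgery on a link with holonomies $z$ turns $Y$ into $\Sigma\times I$, rel boundary. The components of this link are trivial in $H$, hence null-homotopic in $W$. Lemma 4 performs the surgery ambiently. ∎

## 5. Double curves and the proof of Theorem 1

A lift of a double circle lies in the intersection of two sheets, belonging to lifts $Y_a$ and $Y_b$. Call the circle *pure* if $a=b$ and *mixed* otherwise.

### The invariant $\Psi$

Let $\Sigma$ be oriented. Let $F:Y\to W$ be a generic map of a compact oriented cobordism with ends $f_0,f_1$, together with a lift to $\widetilde W/H$ extending that of $f_0$. The main example is the perturbed track of a homotopy.

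The lift decomposes the pulled-back cover as $\bigsqcup_aY_a$. For $a\ne b$, the transverse intersection of $Y_a$ and $Y_b$ is an oriented 1-manifold. Its orientation is symmetric in $a$ and $b$, because the codimensions are even.

Take the union over all unordered pairs and divide by $\pi$. The result $D$ is compact, since mixed double points stay away from the diagonal of $Y\times Y$. It is a closed oriented 1-manifold with a map
$$D\longrightarrow W^{(2)}:=\big(\widetilde W\times\{\text{pairs}\}\big)/\pi=\bigsqcup_{[P]}\widetilde W/\pi_P .$$
Define $\Psi(F)=[D]\in H_1(W^{(2)})=\bigoplus_{[P]} H_1(\pi_P)$.

The same construction, applied to a generic oriented bordism rel boundary in $(\widetilde W/H)\times I$, gives a homology between the two 1-manifolds $D$. Oriented bordism agrees with homology in degree three. So $\Psi(F)$ depends only on the relative homology class of the lifted map.

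### Proof of Theorem 1

A concordance projects to a homotopy, identifies the normal bundles, and has no double points. This proves necessity in both parts.

For sufficiency, note that $z=1$, so an $E$-structure is just an $H$-cover, oriented if the lifts are orientable. We construct an immersion of $\Sigma\times I$ and modify it to an embedding. The trace of each modification carries an $E$-structure. The final embedded cobordism is therefore $E$-bordant to $\Sigma\times I$, and Theorem 2 applies.

**Step 1: an immersion.** Let $F$ be the track of the given homotopy. The normal Euler numbers $e(f_0),e(f_1)$ agree. In (b) this holds because they are homological self-intersection numbers.

We extend the differential on the collars to a monomorphism $T(\Sigma\times I)\to F^*TW$. The Stiefel manifold $V_3(\mathbb R^5)$ is simply connected, so the extension exists outside a 3-ball. On the boundary of that ball, the complementary plane bundle has Euler number $\pm(e(f_1)-e(f_0))=0$.

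Since $\pi_2SO(5)=0$, the Euler number map $\pi_2V_3(\mathbb R^5)\to\pi_1SO(2)$ is injective. So the monomorphism extends over the ball. By Hirsch's immersion theorem [Hi], $F$ is homotopic rel collars to a generic immersion $\varphi$. This immersion is admissible.

In case (a) there are no mixed circles, so Steps 2 and 4 concern only (b).

**Step 2: make the mixed circles null-homotopic.** Since $\Psi=0$, the 1-manifold $D$ bounds a compact oriented surface mapping to $W^{(2)}$. Discard its closed components and choose disjoint arcs cutting it into discs. It suffices to realize oriented band surgery on $D$ along each arc.

Such an arc lifts to a path in $\widetilde W$ between two points of some $Y_a\cap Y_b$. Since $\widetilde W$ is simply connected and $Y_b$ is connected, we may take the path in $Y_b$. Project it to an arc $\alpha\subset Y$. Generically these arcs are embedded and disjoint, and they meet the double point set only at their ends.

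Thicken $\alpha$ to a band $\alpha\times D^1\subset Y$ compatible with the orientation of $D$. The normal disc bundle of $\varphi$ over the band is a 1-handle $\alpha\times D^1\times D^2$. Its feet lie in the other sheet. Replace the feet by $\alpha\times\partial(D^1\times D^2)$. This tube crosses the sheet containing the band exactly in $\alpha\times\partial D^1\times0$, so $D$ changes by the desired band surgery.

Both feet lie in the same lift $Y_a$, so the $H$-cover extends over the trace. At each foot, the orientation of $Y_a$ is that of $D$ followed by the normal orientation of $Y_b$. The normal orientation extends along $\alpha$, and the band respects the orientation of $D$. Hence the trace is oriented.

**Step 3: resolve the pure circles.** A neighbourhood of a double circle is the mapping torus of an orientation-preserving isometry of $\mathbb C^2$ that preserves the union of the two axes. Up to isotopy, this isometry is the identity, complex conjugation, the exchange of coordinates, or their composite.

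All four maps preserve each of the annuli
$$\{(\zeta\cos s,\ \zeta\sin s)\},\qquad\{(\zeta\cos s,\ \bar\zeta\sin s)\},\qquad|\zeta|=1,\quad 0\le s\le\tfrac\pi2 .$$
In every fibre, replace the two unit discs by one of these annuli, and smooth the corners. This removes the double circle.

Allowing $|\zeta|\le1$ gives a bundle of 1-handles over the circle, mapped into the neighbourhood. Attaching it to $Y\times I$ gives the trace. The circle is pure, so the lift to $\widetilde W/H$ extends over this trace. The two annuli induce opposite relative orientations on the two discs. If the lifts are orientable, use the annulus compatible with their orientation.

**Step 4: remove the mixed circles.** We use the move of [Su, §6]; compare [St, KM2]. First apply Lemma 3.

A mixed circle $C$ is now null-homotopic, so it lifts to a closed curve in $\widetilde W$. Its two sheets belong to different lifts and cannot be exchanged along this curve. Hence $\varphi^{-1}(C)$ consists of two circles $C_1,C_2$.

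Take a close parallel of $C_1$ in $Y$, framed by the annulus between them. By Lemma 4, we can surger ambiently along these parallels, for all $C$ at once. Each $C_1$ then bounds an embedded disc $B\subset Y$. These discs are disjoint, and their interiors miss the double point set.

The normal disc bundle $B\times D^2$ of $\varphi$ is a 2-handle attached to the other sheet along $C_2$. Replace $\partial B\times D^2$ by $B\times S^1$. This removes $C$ and creates no double points. The traces of both surgeries are oriented and lift to $\widetilde W/H$.

The immersion is now an embedding, and Theorem 2 completes the proof. ∎

## 6. Proof of Theorem 3

In this section $H=\pi$.

For oriented $\Sigma$, we use the Pontryagin–Thom construction with $MSO(2)\simeq K(\mathbb Z,2)$. It shows that oriented embedded cobordisms exist exactly when the surfaces are homologous. They can be made connected, hence admissible, by tubes. Their equivalence classes form a torsor over $H^2(W,\partial W)\cong H_3(X)$.

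**Lemma 5.** *Let $f',f''$ be homotopic to $f_0$, and let $Y',Y''$ be admissible cobordisms to them from $f_0$. Suppose that $Y'$ and $Y''$ are $E$-bordant rel boundary, for some identification of their upper structures covering $\mathrm{id}_\Sigma$. Then $f'$ and $f''$ are concordant.*

*Proof.* Let $\overline{Y'}$ be the reflection of $Y'$ in the $I$ direction. Then $\overline{Y'}\cup Y''$ is an admissible cobordism from $f'$ to $f''$. Lemma 2, applied at the middle level, identifies its group $E$ with that of $f_0$. By hypothesis it is $E$-bordant to $\overline{Y'}\cup Y'$.

Rotating $Y'$ through a half-turn about its $f_0$ end gives an equivalence between $\overline{Y'}\cup Y'$ and $f'\times I$. Now apply Theorem 2. ∎

Filtering $B\pi$ by skeleta gives the James spectral sequence [Te]
$$H_p(\pi;\Omega_q)\Longrightarrow\Omega^E_{p+q},$$
with possibly twisted coefficients. For $z=1$, $\Omega_*$ is oriented or unoriented bordism. For $z\ne1$, it is spin or $\operatorname{Pin}^-$ bordism, according to whether the lifts are orientable. The groups $(\Omega_1,\Omega_2,\Omega_3)$ are then $(\mathbb Z/2,\mathbb Z/2,0)$ and $(\mathbb Z/2,\mathbb Z/8,0)$ respectively [KT].

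### Part (a)

By Theorem 1 we may assume $z\ne1$. Dividing by $z$ turns an $E$-structure into a $\pi$-structure. The $E$-structures on $\Sigma$ over a given $\pi$-structure form an $H^1(\Sigma;\mathbb Z/2)$-torsor.

Let $f'$ be homotopic to $f_0$, with the same Euler number. Steps 1 and 3 of §5 do not use ordinariness. They give an admissible cobordism $Y'$ that is $\pi$-bordant to the product. This identifies the $\pi$-structures at its two ends, so there are at most $|H^1(\Sigma;\mathbb Z/2)|$ possibilities for its upper $E$-structure.

Fix one possibility. The corresponding cobordisms $Y'$ all have the same $\pi$-bordism class. Their $E$-bordism classes therefore lie in a single orbit of
$$J=\ker(\Omega_3^E\to\Omega_3^\pi).$$
By Lemma 5, there are at most $|H^1(\Sigma;\mathbb Z/2)|\cdot|J|$ concordance classes.

The edge map $\Omega_3^E\to H_3(\pi;\Omega_0)$ factors through $\Omega_3^\pi$. Hence
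$$|J|\le|H_2(\pi;\Omega_1)|\cdot|H_1(\pi;\Omega_2)|.$$
This is finite because $\pi$ is finitely presented. For orientable $\Sigma$, the right side equals $2^{\beta_1+\beta_2}$. ∎

### Part (b)

We adapt the stabilization argument of Dunfield–Thurston [DT, §6]. There are finitely many possible pairs $(E,z)$, so fix one. The spectral sequence shows that $\Omega_3^E$ is finite.

Call a closed oriented $E$-surface *full* if its $\pi$-cover is connected. Call a morphism in the groupoid of §2 *cylindrical* if it is represented by the mapping cylinder of an isomorphism.

**Claim.** *For large $g$, every morphism between full surfaces of genus $g$ is cylindrical.*

The claim proves (b). Indeed, join the two homologous surfaces by an oriented admissible cobordism. Use the isomorphism given by the claim to parametrize the second surface, and apply Theorem 2.

To prove the claim, let $\sigma:S\to S^+$ be the cobordism obtained by attaching an oriented 1-handle inside a disc of $S$, with trivial $\pi$-cover over the disc and handle. It is unique up to isomorphism rel $S$. (For $z\neq1$, a twist along the cocore exchanges the two extensions of the structure.) The operation $y\mapsto\sigma y\sigma^{-1}$ is bijective on morphism sets and takes cylindrical morphisms to cylindrical ones.

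*(i) Every morphism between full surfaces of equal genus becomes cylindrical after finitely many stabilizations.*

Take a connected representative with only 1- and 2-handles. There are equally many of each, say $k$. Since the lower surface is full, we can slide the feet of the 1-handles until each is attached inside a disc and is trivial in $\pi$. The lower half is then $\sigma^k$. Likewise the upper half is the reverse of $\sigma^k$. So the morphism is $\sigma^{-k}h\sigma^k$ for an isomorphism $h$.

*(ii) Every full surface of large genus is isomorphic to some $S^+$ with $S$ full.*

Let $n=|\pi|$. In large genus, $2n-1$ of the standard generator pairs have the same image in $\pi\times\pi$. Number these pairs $(a_i,b_i)$ consecutively. The band sums of $a_1,\dots,a_n$ and of $b_n,\dots,b_{2n-1}$ are simple curves meeting once. Their images in $\pi$ are $n$th powers, hence trivial.

Doing this twice gives a genus two subsurface with trivial $\pi$-cover. If $z\neq1$, the structure there is a spin structure, and it has a genus one summand of Arf invariant zero. If $z=1$, take any genus one summand. Removing this summand gives $S$.

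Now let $\mathcal O_g$ be the finite set of isomorphism classes of full surfaces of genus $g$. By (ii), the maps $\mathcal O_g\to\mathcal O_{g+1}$ are eventually onto. They are therefore bijective for all $g\ge g_0$, for some $g_0$. By (i), bordant full surfaces of genus $g\ge g_0$ are isomorphic.

There are finitely many surfaces in $\mathcal O_{g_0}$, each with finitely many endomorphisms. So one value of $k$ works in (i) for all these endomorphisms. In genus at least $g_0+k$, every endomorphism is then cylindrical. Since bordant surfaces of that genus are isomorphic, every morphism is cylindrical. ∎

### Part (c)

Choose a spin structure on $\Sigma\times(D^2\smallsetminus0)$ that does not extend over $\Sigma\times0$. It gives a homomorphism $E\to\mathbb Z/2$ that is nontrivial on $z$. Thus $E=\pi\times\mathbb Z/2$, and an $E$-manifold is a spin manifold with a map to $B\pi=\Sigma$.

The surface $\Sigma$ is stably a wedge of spheres. Taking preimages of a point and of a standard basis of curves therefore gives an isomorphism
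$$\Omega_3^{\rm Spin}(\Sigma)\cong\Omega_1^{\rm Spin}\oplus\big(H_1(\Sigma)\otimes\Omega_2^{\rm Spin}\big)=\mathbb Z/2\oplus H_1(\Sigma;\mathbb Z/2).$$

Let $f$ be homotopic to $f_0=\Sigma\times0$. Since $H_3X=0$, there is exactly one equivalence class of oriented admissible cobordisms $Y$ from $f_0$ to $f$. Homotope the map $Y\to\Sigma$ to be the identity on both ends. The preimage of a simple closed curve is a spin bordism between its two copies. Hence both ends have the same spin structure $s$, and they can be glued.

Changing the gluing adds the class of a mapping torus $\Sigma\times S^1$. Its map to $\Sigma$ is homotopic to the projection, after a shear if $g=1$. Its spin structure is the product of $s$ with either spin structure on $S^1$, and both occur.

So the glued class is defined modulo $(\Sigma,s)\times S^1_{\rm Lie}$, whose first coordinate is nonzero. Exactly one of the two possible classes has first coordinate zero. Let $\kappa(f)$ be its second coordinate.

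Extending $Y$ by a concordance shows that $\kappa$ is a concordance invariant. Lemma 5 shows that it is complete.

Rim surgery [FS] replaces a neighbourhood $\gamma\times(B^3,B^1)$ by $\gamma\times(B^3,\text{knotted arc})$. It preserves the homotopy class. We may take $Y$ to be a product outside this neighbourhood and $\gamma\times F_K$ inside, where $F_K\subset B^3\times I$ is a pushed-in Seifert surface for $K$.

Modulo the ambiguity above, the glued manifold is bordant to $\gamma\times\widehat F_K\to\gamma\subset\Sigma$, where $\widehat F_K$ is the capped-off surface. The spin structure on $F_K$ is induced by the one on $B^4\smallsetminus F_K$ that does not extend over $F_K$. Its quadratic form is the Seifert form modulo 2, whose Arf invariant is $\operatorname{Arf}(K)$ [FK]. Hence $\kappa=\operatorname{Arf}(K)[\gamma]$.

Every nonzero class in $H_1(\Sigma;\mathbb Z/2)$ contains a simple closed curve. So rim surgeries with the trefoil realize all nonzero values of $\kappa$. ∎

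## 7. Two examples and the locally flat case

**Example 1: the integral part of $\Psi$ is needed.** Let $K_0\subset T^3$ be a small unknot. Obtain $K_1$ by one crossing change along a loop $\xi\ne1$ in $\pi_1T^3$, as in [Sc]. In $X=T^4\#(S^2\times S^2)$, let $f_i$ be $S^1\times K_i$ tubed to $S^2\times\mathrm{pt}$, with the tube away from the crossing change.

These tori are homotopic and have a common framed dual sphere. Here $H=\mathbb Z$ and $\pi/H=\mathbb Z^3$. There are no nontrivial self-dual double cosets, so all the Freedman–Quinn and Niu counts vanish.

The evident homotopy has one double circle. It generates $H_1(\pi_P)=\mathbb Z$ for $P=\{H,\xi H\}$. Distinct lifts of $f_1$ to $\widetilde X/H$ are not homologous, so every homotopy lifts with the same two ends. The cover $\widetilde X/H$ is $S^1\times\mathbb R^3$ summed with copies of $S^2\times S^2$, and it has $H_3=0$. So every homotopy has the same nonzero $\Psi$, and the embeddings are not concordant.

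**Example 2: the cyclic hypothesis is needed.** Suppose $1\neq\xi\in\pi$. Take an unknotted sphere in a ball in $X$, with meridian $\mu$. For $n\ge1$, attach an oriented tube along $\xi\mu^n\xi^{-1}$ to get a torus $T_n$.

The torus $T_n$ bounds a singular solid torus with null-homotopic core, so it is null-homotopic. Hence $H_1\widetilde U=\mathbb Z[\pi]$. The boundary of a tubular neighbourhood of the base lift carries the subgroup generated by $1$ and $n\xi$. The quotient by this subgroup has torsion subgroup $\mathbb Z/n$.

This quotient is a concordance invariant. Indeed, the lifted exterior of a concordance is a homology cobordism, and it is a product along the tubular boundary. So the $T_n$ are pairwise non-concordant. For $X=(S^1\times S^3)\#\mathbb{CP}^2$, they are ordinary and the target of $\Psi$ is zero.

**Locally flat surfaces.** Theorems 1 and 3(b) also hold for locally flat surfaces in compact topological 4-manifolds. As in [Su, He], make the two surfaces transverse, smooth a neighbourhood of their union, and extend the smoothing over $X$ minus a point [FQ, §8.2 and Chapter 9].

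Removing the point changes neither $\pi_1$, $\pi_2$ nor $H_2$, and homotopies can be pushed off it. Compactness of $X$ was needed only for the finiteness properties of the groups in Lemma 3, and these survive the puncture. So the constructions apply.

For necessity, a small smooth perturbation of a locally flat concordance has no mixed double points. The normal bundle of the concordance shows that the Euler numbers agree.
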